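# A short proof of the Currey–Führ–Taylor theorem on integrable wavelet transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Currey, Führ and Taylor proved that if a connected abelian dilation group with positive spectrum has an integrable admissible wavelet, then its space of dual orbits of maximal dimension contains a compact conull set. Their proof uses the orbit method and a stratification of the coadjoint orbit space. We give a short proof using only basic Fourier analysis and integration. The compact set is the image of a superlevel set of one explicit continuous function. The same argument characterizes integrability for all closed dilation groups.

## 1. Introduction

### Setting

Let $H\le \mathrm{GL}(n,\mathbb R)$ be a closed subgroup with left Haar measure $dh$ and modular function $\Delta_H$. The group $G=\mathbb R^n\rtimes H$ has left Haar measure $|\det h|^{-1}dx\,dh$ and modular function $\Delta_G(x,h)=\Delta_H(h)/|\det h|$. It acts unitarily on $L^2(\mathbb R^n)$ by
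$$\pi(x,h)u(y)=|\det h|^{-1/2}u(h^{-1}(y-x)).$$
Put $V_\eta u(x,h)=\langle u,\pi(x,h)\eta\rangle$. A vector $\eta\in L^2(\mathbb R^n)$ is *admissible* if $V_\eta$ is an isometry into $L^2(G)$, and $H$ is *admissible* if such a vector exists. The representation $\pi$ is *integrable* if some admissible $\eta$ satisfies $\Delta_G^{-1/2}V_\eta\eta\in L^1(G)$.

We write frequencies as row vectors. Thus $\hat u(\xi)=\int u(x)e^{-2\pi i\xi x}dx$, and the dual action $\xi\mapsto h^T\xi$ becomes $\xi\mapsto\xi h$. Let $\mathcal O_d$ be the union of the $d$-dimensional orbits. Orbit spaces carry the quotient topology, and compactness does not include the Hausdorff property. A set of orbits is *conull* if its union is Lebesgue conull.

For $E\subset\mathbb R^n$, put
$$T(E)=\{h\in H: Eh\cap E\neq\emptyset\}.$$
The action on an invariant open set $U$ is *proper* if $T(E)$ is relatively compact in $H$ for every compact $E\subset U$.

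### Known results

**Theorem 1** (Currey–Führ–Taylor [1, Theorem 1]). *Let $H$ be a $d$-dimensional connected, admissible, abelian closed matrix group with $\operatorname{spec}(h)\subset\mathbb R^+$ for all $h\in H$. If $\pi$ is integrable, then there is a compact conull set $C\subset\mathcal O_d/H$. Moreover, $C$ can be chosen open.*

Openness is not in the statement in [1], but the proof there gives it. That proof is, to my knowledge, the only one in the literature. It uses four ingredients:

- the fact that a projection in $L^1(G)$ has compact open support in the unitary dual $\widehat G$;
- the Leptin–Ludwig theorem [9] that the Kirillov–Bernat correspondence is a homeomorphism;
- the Currey–Penney layering of the coadjoint orbit space [2];
- the direct integral decomposition of $\pi$.

One-parameter groups had been treated earlier by Gröchenig, Kaniuth and Taylor [6].

In the other direction, $\pi$ is integrable whenever $H$ acts properly, with compact quotient, on some invariant open conull set. This is [1, Propositions 10 and 12], which extends a construction of Kaniuth and Taylor [7]. Such groups are called *integrably admissible* in [4, 5]. Whether the gap between the necessary and the sufficient condition can be closed is left open in [1, Remark 13].

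### What is new

The main contribution is the self-contained proof of Theorem 1 in Section 2. It uses none of the four ingredients above. We construct a nonnegative function $w\in C_0(\mathbb R^n)$ that has weighted average $1$ along every orbit on which it does not vanish identically. The open set $\{w>0\}$ and the compact set $\{w\ge1\}$ therefore meet the same orbits, and these orbits form $C$.

After inserting one modular factor, the same proof closes the gap mentioned above.

**Theorem 2.** *Let $H\le\mathrm{GL}(n,\mathbb R)$ be any closed subgroup. Then $\pi$ is integrable if and only if there is an invariant open conull set $U\subset\mathbb R^n$ on which $H$ acts properly with $U/H$ compact.*

The "only if" part appears to be new. Theorem 2 is proved in Section 3, and Section 4 settles a three-dimensional example left open in [1]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

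### Step 0. The hypotheses on the Fourier side

This step is standard. Let $\eta$ be admissible with $\Delta_G^{-1/2}V_\eta\eta\in L^1(G)$. Choose a Borel representative of $\hat\eta$ and put $f=|\hat\eta|$. By Plancherel's theorem,
$$|\det h|^{-1/2}\,V_\eta u(x,h)=\int_{\mathbb R^n}\hat u(\xi)\,\overline{\hat\eta(\xi h)}\,e^{2\pi i\xi x}\,d\xi. \tag{1}$$
Applying Plancherel's theorem in $x$ gives $\|V_\eta u\|_2^2=\int|\hat u(\xi)|^2\int_H f(\xi h)^2\,dh\,d\xi$. So admissibility is equivalent to the Calderón condition (cf. [3, 8])
$$\int_H f(\xi h)^2\,dh=1\quad\text{for a.e. }\xi. \tag{2}$$

Put $v_h=|\det h|^{-1/2}V_\eta\eta(\cdot,h)$ and $m(h)=\|v_h\|_{L^1(\mathbb R^n)}$. Then
$$\int_H m(h)\,\Delta_H(h)^{-1/2}\,dh=\|\Delta_G^{-1/2}V_\eta\eta\|_{L^1(G)}. \tag{3}$$
Since $H$ is abelian, $\Delta_H=1$, and so $m\in L^1(H)$.

Define a Borel function by $k(\xi,h)=|\widehat{v_h}(\xi)|$ if $m(h)<\infty$, and $k(\xi,h)=0$ otherwise. Then $0\le k(\xi,h)\le m(h)$, and $k(\cdot,h)\in C_0(\mathbb R^n)$ by the Riemann–Lebesgue lemma. By (1) and Fourier inversion, whenever $m(h)<\infty$,
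$$k(\xi,h)=f(\xi)f(\xi h)\quad\text{for a.e. }\xi. \tag{4}$$

### Step 1. An averaging identity

Define
$$w(\xi)=\int_H k(\xi,h)\,dh,\qquad S(\xi)=\int_H f(\xi h)\,dh\in[0,\infty].$$
By dominated convergence, $w\in C_0(\mathbb R^n)$. By (4) and Fubini's theorem, $w=fS$ almost everywhere, with the convention $0\cdot\infty=0$. The function $S$ is constant on orbits, and each $h$ preserves null sets. Hence
$$w(\xi h)=f(\xi h)\,S(\xi)\quad\text{for a.e. }(\xi,h). \tag{5}$$
Multiply (4) by (5), integrate over $h$, and use (2). For almost every $\xi$ this gives
$$\int_H k(\xi,h)\,w(\xi h)\,dh=f(\xi)S(\xi)\int_H f(\xi h)^2\,dh=w(\xi),$$
that is,
$$\int_H k(\xi,h)\,\bigl(1-w(\xi h)\bigr)\,dh=0. \tag{6}$$
The integrand is continuous in $\xi$ and dominated by $(1+\|w\|_\infty)\,m(h)$. So the left side of (6) is continuous, and (6) holds for **every** $\xi$.

### Step 2. The compact open conull set

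Put
$$K=\{w\ge1\},\qquad U=\{w>0\}\,H.$$
Then $K$ is compact, and $U$ is open and invariant.

*We have $U=KH$.* Clearly $KH\subset U$. Conversely, let $w(\xi)>0$, so that $k(\xi,\cdot)>0$ on a set of positive measure. If $w(\xi h)<1$ for all $h$, the integral in (6) would be positive. So the orbit of $\xi$ meets $K$.

*The set $U$ is conull.* For almost every $\xi$, (2) shows that $f(\xi h)>0$ for a set of $h$ of positive measure. Then $S(\xi)>0$, and (5) gives $w(\xi h)>0$ for some $h$.

Thus $C=U/H$ is open and conull. It is compact because it is the image of $K$. It remains to show that $U\subset\mathcal O_d$.

### Step 3. The action on $U$ is free

Write $|\cdot|$ for the Haar measure of a subset of $H$. Choose a compact $Q\subset H$ with $|Q|>0$ and $\int_{H\setminus Q}m\le\frac14$. By (4), the Cauchy–Schwarz inequality and (2),
$$w(\xi)\le\tfrac14+f(\xi)\int_Q f(\xi h)\,dh\le\tfrac14+|Q|^{1/2}f(\xi)\quad\text{for a.e. }\xi. \tag{7}$$
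Hence there is a constant $c>0$ such that $f\ge c$ almost everywhere on the open set $W=\{w>\frac12\}$.

If $h\in T(W)$, then $\{\xi\in W:\xi h\in W\}$ is open and nonempty, so it has positive measure. Almost everywhere on it, $f(\xi)f(\xi h)\ge c^2$. By (4) and the bound $k\le m$,
$$m\ge c^2\quad\text{on }T(W). \tag{8}$$

Since $K$ is a compact subset of $W$, there is a compact identity neighbourhood $B\subset H$ with $KB\subset W$. If $h\in T(K)$, then $hB\subset T(W)$, so $\int_{hB}m\ge c^2|B|$. Choose a compact $L\subset H$ with $\int_{H\setminus L}m<c^2|B|$. Each such set $hB$ must meet $L$. Therefore $T(K)$ lies in the compact set $LB^{-1}$.

Now suppose that $h$ fixes a point of $K$. Then all powers $h^j$, $j\in\mathbb Z$, lie in $T(K)$, so they are bounded. The eigenvalues of $h$ are positive, so they all equal $1$. Thus $h-I$ is nilpotent and $h^j$ is a polynomial in $j$. A bounded polynomial is constant, so $h=I$.

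Hence $H$ acts freely on $U=KH$, and every orbit in $U$ has dimension $d$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### Necessity

Before its last two paragraphs, Section 2 used only one special property of the closed group $H$, namely $\Delta_H=1$. For general $H$, put $\rho=\Delta_H^{-1/2}$ and $d\nu=\rho\,dh$. Define $f$, $m$ and $k$ as before. Then (2) and (4) hold, and $m\in L^1(\nu)$ by (3). Set
$$w(\xi)=\int_H k(\xi,h)\,d\nu(h),\qquad S(\xi)=\int_H f(\xi h)\,d\nu(h).$$

*Steps 1 and 2.* Again $w\in C_0(\mathbb R^n)$ and $w=fS$ almost everywhere. Left invariance of $dh$ gives $\rho(h)S(\xi h)=S(\xi)$, so (5) becomes
$$\rho(h)\,w(\xi h)=f(\xi h)\,S(\xi)\quad\text{for a.e. }(\xi,h).$$
Multiplying by (4) and integrating against $dh$ gives (6) with $d\nu$ in place of $dh$. By continuity it holds for every $\xi$. Step 2 now applies unchanged. With $K=\{w\ge1\}$, the set $U=KH$ is open and conull, and $U/H$ is compact.

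*Step 3.* Choose a compact $Q$ of positive measure with $\int_{H\setminus Q}m\,d\nu\le\frac14$. Then (7) holds with the inner integral taken against $\nu$ and with $(\int_Q\rho^2\,dh)^{1/2}$ in place of $|Q|^{1/2}$. So (8) holds for $W=\{w>\frac12\}$ and some $c>0$.

Let $K'=\{w\ge\frac34\}$, and choose a compact identity neighbourhood $B$ with $K'B\subset W$. If $h\in T(K')$ and $\rho(h)\ge1$, then
$$\int_{hB}m\,d\nu\ge c^2\nu(hB)=c^2\rho(h)\nu(B)\ge c^2\nu(B).$$
As before, all such $h$ lie in one compact set. Since $T(K')$ is closed under inversion and $\rho(h^{-1})=\rho(h)^{-1}$, the whole of $T(K')$ is relatively compact.

*Properness.* The interior of $K'$ contains $K$, so its translates cover $U$. Any compact $E\subset U$ therefore lies in a finite union $\bigcup_iK'g_i$ with $g_i\in H$. Then
$$T(E)\subset\bigcup_{i,j}g_i^{-1}\,T(K')\,g_j,$$
which is relatively compact.

### Sufficiency

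For completeness we recall the construction of [7] and [1, Proposition 10]. The map $U\to U/H$ is open and $U/H$ is compact, so there is a compact $K\subset U$ with $KH=U$. Choose a nonnegative $\phi\in C_c^\infty(U)$ with $\phi=1$ on $K$, and put
$$\sigma(\xi)=\int_H\phi(\xi h)^2\,dh\qquad(\xi\in U).$$
By properness, as $\xi$ ranges over a compact subset of $U$, the integrand is supported in a fixed compact subset of $H$. So $\sigma$ is finite and smooth. It is also positive and constant on orbits. Hence $\hat\eta=\phi/\sqrt\sigma\in C_c^\infty(U)$ satisfies (2), and $\eta$ is admissible.

By (1), $\widehat{v_h}(\xi)=\hat\eta(\xi)\hat\eta(\xi h)$. This vanishes identically unless $h$ lies in the relatively compact set $T(\operatorname{supp}\phi)$. For such $h$, the functions $\widehat{v_h}$ are supported in $\operatorname{supp}\phi$, and their derivatives of each order are uniformly bounded. So $(1+|x|)^{n+1}|v_h(x)|$ is bounded uniformly in $x$ and $h$. Thus $m$ is bounded and compactly supported, and (3) shows that $\pi$ is integrable. ∎

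## 4. The example left open in [1]

Let $H$ consist of the matrices
$$h_{s,t}=\operatorname{diag}(e^s,e^t,e^{\alpha s+\beta t}),\qquad s,t\in\mathbb R,$$
where $\max(\alpha,\beta)>0$. For $\alpha\beta\ne0$ the action on $\mathcal O_2$ is not proper, and integrability was left open in [1, Remark 13 and Proposition 18(b)]. However, the set $U$ in Theorem 2 may be smaller than $\mathcal O_2$.

**Corollary 3.** *For all these groups, $\pi$ is integrable.*

*Proof.* After interchanging the first two coordinates if necessary, assume $\beta>0$. On the invariant open conull set $U=\{\xi:\xi_1\ne0,\ (\xi_2,\xi_3)\ne(0,0)\}$, define the continuous map
$$\tau(\xi)=\Bigl(\log|\xi_1|,\ \log\bigl(|\xi_2|+|\xi_1|^{-\alpha/\beta}|\xi_3|^{1/\beta}\bigr)\Bigr).$$
It satisfies $\tau(\xi h_{s,t})=\tau(\xi)+(s,t)$. If $E\subset U$ is compact and $h_{s,t}\in T(E)$, then $(s,t)$ lies in the compact set $\tau(E)-\tau(E)$. So the action on $U$ is proper. Every orbit in $U$ meets the compact set
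$$\tau^{-1}(0)=\{\xi:|\xi_1|=1,\ |\xi_2|+|\xi_3|^{1/\beta}=1\}.$$
Theorem 2 applies. ∎

**Remark.** This example corrects two statements in the arXiv versions of [4] and [5]. First, these groups are integrably admissible even when $\alpha\beta\neq0$, contrary to [4, §2.1]. Second, if $\alpha,\beta>0$, then by symmetry $\{\xi:\xi_2\neq0,\ (\xi_1,\xi_3)\neq(0,0)\}$ is another valid choice of $U$. So $U$ need not be unique, contrary to [5, §2.2]. The argument there relies on the action being proper on the union of two such sets, and here that union is $\mathcal O_2$.

## References

Statement numbers for [1] refer to its arXiv version.

1. B. Currey, H. Führ, K. Taylor, *Integrable wavelet transforms with abelian dilation groups*, J. Lie Theory 26 (2016), 567–595. arXiv:1507.02782.
2. B. Currey, R. Penney, *The structure of the space of coadjoint orbits of a completely solvable Lie group*, Michigan Math. J. 36 (1989).
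3. H. Führ, M. Mayer, *Continuous wavelet transforms from semidirect products: cyclic representations and Plancherel measure*, J. Fourier Anal. Appl. 8 (2002). arXiv:math-ph/0102002.
4. H. Führ, J. T. van Velthoven, *Coorbit spaces associated to integrably admissible dilation groups*, J. Anal. Math. 144 (2021). arXiv:1903.11528.
5. H. Führ, J. T. van Velthoven, F. Voigtlaender, *On wavelet coorbit spaces associated to different dilation groups*, arXiv:2411.08416.
6. K. Gröchenig, E. Kaniuth, K. F. Taylor, *Compact open sets in duals and projections in $L^1$-algebras of certain semi-direct product groups*, Math. Proc. Cambridge Philos. Soc. 111 (1992).
7. E. Kaniuth, K. F. Taylor, *Minimal projections in $L^1$-algebras and open points in the dual spaces of semi-direct product groups*, J. London Math. Soc. (2) 53 (1996).
8. R. S. Laugesen, N. Weaver, G. L. Weiss, E. N. Wilson, *A characterization of the higher dimensional groups associated with continuous wavelets*, J. Geom. Anal. 12 (2002).
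9. H. Leptin, J. Ludwig, *Unitary Representation Theory of Exponential Lie Groups*, de Gruyter, Berlin, 1994.
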